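\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Rank of Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costello and Vu proved that if $c>1/2$ and $c\ln n/n\le p\le 1/2$, then the
corank of the adjacency matrix of $G(n,p)$ is almost surely the number of
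isolated vertices. We give a short, self-contained proof, which also lowers
their error probability from $O((\ln\ln n)^{-1/4})$ to $O((np)^{-1/4})$. It
consists of one union bound modulo $2$ and one second moment estimate, and it
does not use the quadratic Littlewood--Offord inequality.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ with vertex set $\{1,\dots,n\}$, write $Q_G$ for its adjacency
matrix and $i(G)$ for its number of isolated vertices. We are interested in the
rank of $Q_G$ when $G$ is the random graph $G(n,p)$, in which the
$\binom n2$ possible edges appear independently with probability $p$. A
statement holds \emph{almost surely} if its probability tends to $1$ as
$n\to\infty$.

Each isolated vertex contributes a zero column, which gives a deterministic
bound.

\begin{fact}\label{fact:trivial}
Every graph $G$ on $n$ vertices satisfies $\rank(Q_G)\le n-i(G)$.
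\end{fact}

Costello and Vu \cite{CV} showed that equality is typical down to half the
connectivity threshold. The purpose of this paper is to give a simple proof of
their theorem, in the following form.

\begin{theorem}\label{theo:main}
Fix $c>1/2$, let $c\ln n/n\le p\le 1/2$, and let $G$ be a sample from $G(n,p)$.
Then, with probability $1-O((np)^{-1/4})$,
\[
\rank(Q_G)=n-i(G).
\]
\end{theorem}

\begin{remark}
The error probability in \cite[Theorem 1.2]{CV} is $O((\ln\ln n)^{-1/4})$. As
$np\ge c\ln n$, Theorem \ref{theo:main} contains that result. It is also
observed in \cite{CV} that the constant $1/2$ cannot be lowered, because
sparser graphs have two leaves attached to the same vertex.
\end{remark}

The matrix $Q_G$ has one diagonal block for each component of $G$, and the
expected number of isolated vertices is at most $2ne^{-np}$. So we recover the
following known consequences.

\begin{corollary}
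Under the hypotheses of Theorem \ref{theo:main}, almost surely every component
of $G$ containing an edge has a non-singular adjacency matrix. If moreover
$np-\ln n\to\infty$, then $Q_G$ is almost surely non-singular.
\end{corollary}

The dense case is due to Costello, Tao and Vu \cite{CTV}, who introduced a
quadratic Littlewood--Offord inequality for the purpose. The proof in
\cite{CV} adapts this inequality to sparse vectors, establishes several
expansion properties, and follows the rank as the vertices are exposed one at a
time. The theorem has since been extended to smaller $p$ \cite{CV2,DGM,GKSS}
and to hitting times \cite{AE}. Through estimates on the least singular value,
Basak and Rudelson \cite{BR} showed that for $np\ge\ln(1/p)$ the probability
that $Q_G$ is singular while $i(G)=0$ is $O((np)^{-1/4})$. For fixed $p$, an
exponential bound appears in the recent preprint \cite{LYY}.

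Short proofs are known in two neighboring settings. Ferber \cite{Fer} treats
dense symmetric sign matrices by Fourier analysis modulo a prime. Ferber, Kwan
and Sauermann \cite{FKS} treat matrices with independent entries and
$p\ge(1+\ep)\ln n/n$. The closest earlier proof for our setting is that of
DeMichele, Glasgow and Moreira \cite{DGM}, which covers all $p\le1/2$ with
$np\to\infty$. Like \cite{FKS}, it avoids the exposure process. It separates
four ranges for the size of a dependency. In the last range it distinguishes
two cases according to the kernel of a minor, constructs a dense
pseudoinverse, and applies the quadratic inequality.

We borrow two ideas from \cite{FKS}. Short dependencies are excluded by
reducing modulo $2$, and long ones are reduced to a question about a single row
by Markov's inequality. (The second idea goes back to Rudelson and Vershynin
\cite{RV}, and is also used in \cite{DGM}.) A count of trees carries the first
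idea below the connectivity threshold. Our main contribution is the treatment
of the single row, in which we move one edge and use only the linear
Littlewood--Offord inequality. It needs no inverse or pseudoinverse, and no
information about the rank of any minor. This step is a relative of the
Cauchy--Schwarz decoupling of \cite{CTV}, especially as used in
\cite{FJ,CMMM}, where it also leads to a vector orthogonal to most of the rows.
Moments of the number of switchings were used for a different anticoncentration
problem in \cite{KSSS}.

Section \ref{sec:outline} states two lemmas, and Section \ref{sec:main} derives
the theorem from them. Sections \ref{sec:support}--\ref{sec:vertex} prove the
lemmas, and Section \ref{sec:remarks} contains some final comments.

\medskip
\noindent{\bf Notation.} From now on $c$, $p$ and $G$ are as in Theorem
\ref{theo:main}, $n$ is large, $Q:=Q_G$ and $d:=np$. Thus $d\to\infty$ and
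$n\le e^{d/c}$. Implied constants depend at most on $c$. An integer matrix has
the same rank over $\Q$ as over $\mathbb R$, so we work with rational vectors.
The \emph{support} of a vector is the set of its nonzero coordinates, and
$\be_j$ is the $j$th standard basis vector.

\section{Outline of the argument and the two lemmas}\label{sec:outline}

We will show that a dependency among the nonzero columns of $Q$ must involve a
positive proportion of the vertices, while any given vertex is unlikely to be
involved in a dependency. It is useful to prove the first statement with three
rows of $Q$ ignored. Put $R:=\{1,2,n\}$.

\begin{definition}
A nonzero vector $w\in\Q^n$ is {\bf almost null} if it vanishes at every
isolated vertex of $G$ and $(Qw)_j=0$ for all $j\notin R$.
\end{definition}

\begin{lemma}\label{lemma:support}
There is a constant $\ep=\ep(c)>0$ such that, with probability
$1-e^{-\Omega(d)}$, every almost null vector has support larger than $\ep n$.
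\end{lemma}

\begin{definition}
A vertex is {\bf redundant} if it lies in the support of some $w\in\Q^n$ with
$Qw=0$.
\end{definition}

\begin{lemma}\label{lemma:vertex}
The vertex $n$ is redundant with probability $O(d^{-1/4})$.
\end{lemma}

The difficulty in Lemma \ref{lemma:vertex} is that redundancy is a quadratic
condition on the neighborhood of $n$. Suppose, however, that $n$ is redundant
both after adding the edge $\{1,n\}$ and after adding the edge $\{2,n\}$
instead. Subtracting the two conditions leaves a linear equation. Its
coefficients come from an almost null vector, so Lemma \ref{lemma:support}
shows that the equation is unlikely to hold. A second moment estimate then
takes us from two edges back to one.

\section{Proof of Theorem \ref{theo:main} from the lemmas}\label{sec:main}

Suppose that $\rank(Q)\ne n-i(G)$. Then the $n-i(G)$ nonzero columns of $Q$ are
linearly dependent, so $Qw=0$ for some nonzero $w\in\Q^n$ vanishing at the
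isolated vertices. This vector is almost null, and every vertex in its support
is redundant. Outside the exceptional event of Lemma \ref{lemma:support}, there
are therefore more than $\ep n$ redundant vertices. By symmetry and Lemma
\ref{lemma:vertex}, the expected number of redundant vertices is
$O(nd^{-1/4})$. Markov's inequality gives
\[
\Prob\bigl(\rank(Q)\ne n-i(G)\bigr)\le e^{-\Omega(d)}+\frac{O(nd^{-1/4})}{\ep n}
=O(d^{-1/4}),
\]
as required. \qed

\section{Proof of Lemma \ref{lemma:support}}\label{sec:support}

Call a nonempty set $S$ of non-isolated vertices \emph{even} if each vertex
outside $S\cup R$ has an even number of neighbors in $S$. Scale an almost null
vector so that its coordinates are integers with greatest common divisor $1$.
Its odd coordinates then form an even set contained in its support. It is thus
enough to bound the probability that there is an inclusion-minimal even set $S$
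of size $s\le\ep n$.

For a fixed set $S$ of size $s$, the vertices outside $S$ have an even number
of neighbors in $S$ independently, each with probability
\[
\pi_s:=\frac{1+(1-2p)^s}{2}.
\]
Since $c>1/2$, we can fix $\delta>0$ with $2(1-2\delta)>1/c$.

\medskip
\noindent\emph{Case 1: $s=1$.} The vertex in $S$ has a neighbor in $R$ and none
outside $R$. Such a vertex exists with probability at most
$n\cdot3p(1-p)^{n-4}=O(de^{-d})$.

\medskip
\noindent\emph{Case 2: $2\le s\le\delta/p$.} Suppose that $S$ could be split
into nonempty parts $S_1$ and $S_2$ at distance greater than $2$ in $G$. A
vertex with a neighbor in $S_1$ would neither lie in $S_2$ nor have a neighbor
there. So $S_1$ would be even, contrary to minimality. Hence, starting from one
vertex of $S$, we can reach all the others by repeatedly attaching a path of
length at most $2$ that ends at a new vertex of $S$. It follows that $S$ lies
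in a tree $T\subseteq G$ with fewer than $2s$ vertices.

By Cayley's formula, there are at most $\binom nt t^{t-2}2^t\le(6n)^t$ ways to
choose a tree $T$ on $t$ vertices together with a subset $S$ of its vertices.
The tree is present in $G$ with probability $p^{t-1}\le np^t$. The edges from
$S$ to the vertices outside $V(T)\cup R$ are independent of this event, and
there are at least $n-2s-3$ such vertices. So a minimal even set of size $s$
exists with probability at most
\begin{equation}\label{eq:trees}
\sum_{t<2s}n(6d)^t\,\pi_s^{\,n-2s-3}\le n(6d)^{2s}\,\pi_s^{\,n-2s-3}.
\end{equation}
A vertex with exactly one neighbor in $S$ has an odd number of them, so
\[
\pi_s\le1-sp(1-p)^{s-1}\le1-(1-\delta)sp\le e^{-(1-\delta)sp}.
\]
As $s\le\delta n/d=o(n)$ and $\ln(6d)=o(d)$, the bound \eqref{eq:trees} is at
most $ne^{-(1-2\delta)ds}$ for large $n$. Summing over $s\ge2$ and using
$n\le e^{d/c}$, we obtain
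\[
O\bigl(e^{d/c-2(1-2\delta)d}\bigr)=e^{-\Omega(d)}.
\]

\medskip
\noindent\emph{Case 3: $\delta/p<s\le\ep n$.} Here
$\pi_s\le\rho:=(1+e^{-2\delta})/2<1$. If $\ep\le1/4$, then at least $n/2$
vertices lie outside $S\cup R$. The probability of an even set in this range is
therefore at most
\[
\sum_{s\le\ep n}\binom ns\rho^{n/2}\le(e/\ep)^{\ep n}\rho^{n/2}.
\]
This is $e^{-\Omega(n)}$ once $\ep$ is small enough in terms of $\delta$. As
$d\le n$, the lemma follows. \qed

\section{A Littlewood--Offord-type bound}\label{sec:LO}

We need the standard biased form of the inequality of Erd\H{o}s \cite{Erd}. For
completeness we prove it, using Lubell's random ordering argument \cite{Lub}.

\begin{lemma}\label{lemma:LO}
Let $x_1,\dots,x_m$ be independent, each equal to $1$ with probability
$p\le1/2$ and to $0$ otherwise. If at least $k\ge1$ of the numbers
$a_1,\dots,a_m$ are nonzero, then for every $b$,
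\[
\Prob(a_1x_1+\dots+a_mx_m=b)=O((kp)^{-1/2}).
\]
\end{lemma}

\begin{proof}
After relabeling and possibly changing all signs, we have
$a_1,\dots,a_\ell>0$ for some $\ell\ge k/2$. Condition on
$x_{\ell+1},\dots,x_m$. We may generate the set $\{j\le\ell:x_j=1\}$ by taking
the first $K$ terms of a uniformly random ordering of $\{1,\dots,\ell\}$, where
$K$ is an independent binomial variable with parameters $\ell$ and $p$. Given
the ordering, the sum is strictly increasing in $K$, so at most one value of
$K$ makes it equal to $b$. By Stirling's formula, $K$ takes any given value
with probability $O((\ell p(1-p))^{-1/2})$.
\end{proof}

\section{Proof of Lemma \ref{lemma:vertex}}\label{sec:vertex}

Write
\[
Q=\begin{pmatrix}A&x\\x^T&0\end{pmatrix}.
\]
The coordinates of $x\in\{0,1\}^{n-1}$ are independent of each other and of
$A$. Define
\[
Z:=\{Au:\ u\in\Q^{n-1},\ u^TAu=0\},
\]
a set which depends only on $A$. If $n$ is redundant, then $Q$ has a kernel
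vector of the form $(u,-1)$. This means that $Au=x$ and $u^Tx=0$, so $x\in Z$.
It therefore suffices to bound $\Prob(x\in Z)$.

For $j<n$, let $B_j$ be the event that $x_j=0$ and $x+\be_j\in Z$. We first
show that
\begin{equation}\label{eq:pair}
\Prob(B_1\cap B_2)=O(d^{-1/2}).
\end{equation}

For each $A$ for which the equation $Aw=\be_1-\be_2$ has a rational solution,
fix one solution $w=w(A)$. We choose it so that $w_j=0$ whenever the $j$th
column of $A$ is zero. The vector $(w,0)$ is then almost null: it is nonzero,
it vanishes at the isolated vertices of $G$, and $Q$ maps it to
$(\be_1-\be_2,\,x^Tw)$. By Lemma \ref{lemma:support}, the probability that $w$
is defined and has support of size at most $\ep n$ is at most $e^{-\Omega(d)}$.

Now suppose that $B_1$ and $B_2$ both occur, say
\[
Au=x+\be_1,\qquad Av=x+\be_2,\qquad u^TAu=v^TAv=0.
\]
Then $A(u-v)=\be_1-\be_2$, so $w$ is defined and $Aw=A(u-v)$. Since $A$ is
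symmetric,
\begin{equation}\label{eq:linear}
w^T(2x+\be_1+\be_2)=w^TA(u+v)=(u-v)^TA(u+v)=u^TAu-v^TAv=0.
\end{equation}
That is, $w^Tx=-(w_1+w_2)/2$. Condition on any $A$ for which $w$ is defined and
has support larger than $\ep n$. Then $w$ is fixed and $x$ is still random, so
by Lemma \ref{lemma:LO} this equation holds with probability
$O((\ep np)^{-1/2})$. This proves \eqref{eq:pair}.

Let $N$ be the number of events $B_j$ that occur. By symmetry, \eqref{eq:pair}
holds for every pair of distinct indices. Hence
\[
(\E N)^2\le\E N^2\le n+O(n^2d^{-1/2}),\qquad\text{so}\qquad\E N=O(nd^{-1/4}).
\]
Adding the edge $\{j,n\}$ is a bijection from $B_j$ to the event
$\{x_j=1,\ x\in Z\}$, and it multiplies the probability of each graph by
$p/(1-p)$. Let $D=\sum_jx_j$ be the degree of $n$. Summing over $j$ gives
\[
\E\bigl(D\,\mathbf 1_{\{x\in Z\}}\bigr)=\frac p{1-p}\,\E N=O(d^{3/4}).
\]
Finally, $D$ has mean $d-p$ and variance at most $d$, so Chebyshev's inequality
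gives $\Prob(D<d/2)=O(1/d)$. Therefore
\[
\Prob(x\in Z)\le\Prob(D<d/2)+\frac2d\,\E\bigl(D\,\mathbf 1_{\{x\in Z\}}\bigr)
=O(d^{-1/4}).
\]
This completes the proof of the lemma, and with it the proof of Theorem
\ref{theo:main}. \qed

\section{Remarks and an open problem}\label{sec:remarks}

The hypothesis $c>1/2$ enters only in Case 2 of Section \ref{sec:support},
where the dominant term is $s=2$. This term accounts for two leaves with a
common neighbor, the configuration that makes the theorem fail for $c<1/2$.

Although Lemma \ref{lemma:support} is proved modulo $2$, the rest of the
argument cannot be. Over $\mathbb F_2$ an adjacency matrix is alternating, so
its rank is always even. The proof reflects this in \eqref{eq:linear}, where
$x$ appears with the coefficient $2$.

The exponent $1/4$ comes from Lemma \ref{lemma:LO} and a single application of
the Cauchy--Schwarz inequality, and we do not expect it to be sharp. For
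$p=c\ln n/n$, the expected number of pairs of leaves with a common neighbor is
$n^{1-2c+o(1)}$. This suggests the following.

\begin{question}
Let $c>1/2$ be fixed and $p=c\ln n/n$. Is
$\Prob(\rank(Q_G)<n-i(G))=n^{1-2c+o(1)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AE} L. Addario-Berry and L. Eslava, Hitting time theorems for random
matrices, {\it Combin. Probab. Comput.} {\bf 23} (2014), 635--669.

\bibitem{BR} A. Basak and M. Rudelson, Sharp transition of the invertibility of
the adjacency matrices of sparse random graphs, arXiv:1809.08454.

\bibitem{CMMM} M. Campos, L. Mattos, R. Morris and N. Morrison, On the
singularity of random symmetric matrices, {\it Duke Math. J.} {\bf 170} (2021),
881--907.

\bibitem{CTV} K. Costello, T. Tao and V. Vu, Random symmetric matrices are
almost surely nonsingular, {\it Duke Math. J.} {\bf 135} (2006), 395--413.

\bibitem{CV} K. Costello and V. Vu, The rank of random graphs, {\it Random
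Structures Algorithms} {\bf 33} (2008), 269--285; arXiv:math/0606414.

\bibitem{CV2} K. Costello and V. Vu, On the rank of random sparse matrices,
{\it Combin. Probab. Comput.} {\bf 19} (2010), 321--342.

\bibitem{DGM} P. DeMichele, M. Glasgow and A. Moreira, On the rank, kernel, and
core of sparse random graphs, arXiv:2105.11718.

\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord, {\it Bull.
Amer. Math. Soc.} {\bf 51} (1945), 898--902.

\bibitem{Fer} A. Ferber, Singularity of random symmetric matrices -- simple
proof, arXiv:2006.07439.

\bibitem{FJ} A. Ferber and V. Jain, Singularity of random symmetric matrices --
a combinatorial approach to improved bounds, {\it Forum Math. Sigma} {\bf 7}
(2019), e22.

\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, Singularity of sparse random
matrices: simple proofs, arXiv:2011.01291.

\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney, The exact rank of
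sparse random graphs, arXiv:2303.05435.

\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, Anticoncentration
in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture,
arXiv:2208.02874.

\bibitem{LYY} H. Liang, K. Yu and T. Yu, Exponential singularity and rank
bounds for random symmetric matrices, arXiv:2610.39424.

\bibitem{Lub} D. Lubell, A short proof of Sperner's lemma, {\it J. Combin.
Theory} {\bf 1} (1966), 299.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and
invertibility of random matrices, {\it Adv. Math.} {\bf 218} (2008), 600--633.

\end{thebibliography}

\end{document}
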